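\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fs}{\mathcal{F}^s}
\newcommand{\Fu}{\mathcal{F}^u}
\newcommand{\PC}{\mathcal{PC}}
\newcommand{\TC}{\mathcal{TC}}
\newcommand{\TAF}{\mathcal{TAF}}
\newcommand{\STAF}{\mathcal{STAF}}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator{\NonN}{NonN}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\begin{center}
\textbf{Backward orbits and transverse structures for pseudo-Anosov maps}
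\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent\textbf{Abstract:}
Boyland classified the transverse cocycles and the transverse arc
functions of the stable foliation of a pseudo-Anosov map. They are
parameterized by the unstable subspaces of the action on first cohomology
and of a Markov transition matrix, respectively. We give a short proof of
this theorem. In both cases holonomy invariance turns out to mean having a
backward orbit that tends to zero under a pull-back operator, and a single
lemma of linear algebra finds all such orbits. The argument covers
non-orientable foliations and Jordan blocks with no extra work, and it uses
no symbolic coding.
\end{quote}

\tableofcontents

\section{Introduction}

A pseudo-Anosov map $\phi$ comes with two matrices: its action on first
cohomology, and the transition matrix $A$ of a Markov partition. The leading
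eigenvector of $A$ lists the widths of the rectangles, and so it encodes the
transverse measure of the stable foliation $\Fs$. In \cite{Boy}, Boyland
found the meaning of all the other expanding eigenvectors. Those of $A$ span
the space of continuous, additive, holonomy invariant functions on arcs
transverse to $\Fs$. Those in cohomology span the space of cocycles that
vanish along $\Fs$. For orientable foliations the two spaces coincide. His
summary theorem, which collects these statements and their symbolic
counterpart, is Theorem~\ref{main} below. Our purpose is to prove it more
simply.

The direct approach starts from an expanding vector, assigns values to
Markov intervals, and extends to other arcs by a limit. One then has to show
that the limit is continuous, that it is holonomy invariant, and that every
arc function arises in this way. We proceed in the opposite order. We begin
with the Banach space $E$ of all continuous additive functions that are
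holonomy invariant \emph{inside each rectangle}. This is just one continuous
function of one variable for each rectangle, with no matching conditions.
Pull-back by $\phi$ acts on $E$, and two observations finish the proof.

First, a function that vanishes on the full width of every rectangle is
bounded on all unstable segments, however long. So pull-back has bounded
powers on a subspace of finite codimension, and it acts on the quotient as
$A$. By a general lemma, the elements of $E$ with a backward orbit tending
to zero then form a copy of the unstable subspace of $A$. Second, an element
of $E$ can fail to be holonomy invariant only across the horizontal edges of
the partition. If it has $n$ preimages in succession, it can fail only across
the $\phi^{-n}$-images of these edges, and those shrink to a finite set,
which a continuous function does not see.

Thus continuity is built in, holonomy invariance needs no estimate, and
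existence and uniqueness come together. There are no crossing counts, error
terms or decompositions of an arc into infinitely many Markov intervals. The
same lemma gives the cohomological half of the theorem, without covering
spaces or induction on Jordan chains.

The lemma is in \S\ref{prelim}. We apply it to cocycles in
\S\ref{cocycles} and to arc functions in \S\ref{arcs}. The symbolic
statement is read off in \S\ref{symbolic}, and the theorem is assembled in
\S\ref{assembly}. In \S\ref{dist} we recover Boyland's conclusion that arc
functions are H\"older distributions and, apart from multiples of the
transverse measure, are not measures. We do not revisit his results on
nowhere differentiability. Two details of the formulation in \cite{Boy} need
adjusting: a sign enters when $\phi$ reverses the orientation of $\Fs$
(Remark~\ref{sign}), and continuity must be read with care at one-prongs
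(Remark~\ref{hausdorff}).

Several ingredients are old. The series in Lemma~\ref{lift} is that of
Franks \cite{Franks} and Shub \cite{Shub}, and Proposition~\ref{FS} is their
theorem. Fathi \cite{Fathi} brought it to bear on pseudo-Anosov maps, and our
treatment of cocycles follows him and Boyland in using the contraction of
stable leaves. Working in the sup norm with functions whose endpoint values
are fixed is familiar from fractal interpolation \cite{Barnsley}.

The closest work besides \cite{Boy} is Bufetov's. In
\cite[Proposition~1]{Buf1} he identifies the H\"older holonomy invariant
cocycles with the expanding subspace in cohomology, for maps preserving
oriented foliations. He uses Markov compacta, decompositions of arcs, and a
series like the one in Lemma~\ref{lift}. Generic translation flows are
treated in \cite{Buf2}, and related functions appear as the limit shapes of
Marmi, Moussa and Yoccoz \cite{MMY}. Faure, Gou\"ezel and Lanneau \cite{FGL}
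classify invariant distributions of every order through the spectrum of
pull-back on anisotropic Banach spaces; see also Forni \cite{Forni}. The
contribution here is the elementary space $E$ and the description of
holonomy invariance in it, Theorem~\ref{markov}. The proof of
Theorem~\ref{main} uses none of the results just listed. It needs only the
flat structure and Markov partitions of pseudo-Anosov maps \cite{FLP} and
the Perron--Frobenius theorem.

\section{Preliminaries}\label{prelim}

\subsection{Linear algebra}

Scalars lie in $\F=\R$ or $\mathbb{C}$. Let $T$ be a linear self-map of a
normed space $E$. A \emph{backward orbit} of $x$ is a sequence with $x_0=x$
and $Tx_{n+1}=x_n$. Call $x$ \emph{unstable} if it has a backward orbit
tending to $0$. The unstable vectors form a subspace $\Un(T,E)$, which $T$
maps onto itself.

In finite dimensions this is the usual unstable subspace, belonging to the
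eigenvalues with $|\mu|>1$. Indeed, the usual subspace clearly consists of
unstable vectors. Conversely, $T$ is onto and hence invertible on
$\Un(T,E)$, and the powers of its inverse tend to $0$ there.

\begin{lemma}\label{lift}
Let $p:E\to V$ be a continuous linear map from a normed space onto a finite
dimensional space, and let $T:E\to E$ and $S:V\to V$ be linear with $pT=Sp$.
Suppose that $B=\ker p$ is complete and that $\|T^nb\|\le C\|b\|$ for all
$b\in B$ and $n\ge0$. Then $p$ maps $\Un(T,E)$ isomorphically onto
$\Un(S,V)$.
\end{lemma}

\begin{proof}
By continuity, $p$ takes unstable vectors to unstable vectors. Suppose $x$
has a backward orbit $x_n\to0$ and $px=0$. Then $px_n\in\Un(S,V)$ and
$S^npx_n=0$, so $x_n\in B$. Hence $\|x\|\le C\|x_n\|\to0$, which proves
injectivity.

Choose a linear right inverse $s$ of $p$. Then $D=Ts-sS$ takes values in
$B$. For $v\in\Un(S,V)$ the vectors $S^{-n}v$ decay exponentially, so we may
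put
\[
X(v)=sv+\sum_{n\ge0}T^nDS^{-n-1}v .
\]
We have $pX(v)=v$, and shifting the index gives $TX(v)=X(Sv)$. Since $X$ is
linear on a finite dimensional space, the backward orbit $X(S^{-n}v)$ of
$X(v)$ tends to $0$.
\end{proof}

\subsection{Foliations, stars and boxes}

Let $\phi$ be an orientation-preserving pseudo-Anosov map of a connected
oriented surface $M$, with dilation $\lambda>1$. We take $M$ closed until
\S\ref{assembly}. Let $P$ be the finite set of singular and marked points;
one-prongs are allowed. Off $P$ there are flat charts in which $\Fu$ is
horizontal, $\Fs$ is vertical, and $\phi$ has derivative
$\pm\operatorname{diag}(\lambda,\lambda^{-1})$. The transverse measure $m^u$
of $\Fs$ is horizontal length.

A \emph{star} at a point $z$ with $k$ prongs ($k=2$ if $z\notin P$) is a
closed disk made of $2k$ small flat squares with a corner at $z$. Each of its
points is reached from $z$ by a horizontal move followed by a vertical one. A
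\emph{box} is a continuous map $Q:[0,a]\times[0,h]\to M$ whose restriction to
the open rectangle is the inverse of a flat chart. We also write $Q$ for its
image, and call the image of the open rectangle its \emph{interior}. The maps
$\phi^{\pm1}$ take boxes to boxes.

\subsection{Markov partitions}

Fix a Markov partition \cite[Expos\'e 10]{FLP}. It consists of boxes
$R_1,\dots,R_d$, the \emph{rectangles}, which cover $M$ and have disjoint
interiors. The unions $\partial^s$ and $\partial^u$ of their vertical and
horizontal edges satisfy
\[
\phi(\partial^s)\subset\partial^s,\qquad
\phi^{-1}(\partial^u)\subset\partial^u .
\]

\begin{fact}\label{strips}
If the interior of a box misses $\partial^u$, then $\partial^s$ cuts the box
into finitely many vertical strips, each lying in a single rectangle.
\end{fact}

\begin{proof}
A vertical edge has finite length and its ends lie in $\partial^u$. So it
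meets the interior of the box in finitely many segments of full height. The
remaining open strips are connected and meet no edge.
\end{proof}

This applies to the box $\phi(R_i)$, each of whose strips crosses the full
width of a rectangle. Let $A_{ij}$ be the number that cross $R_j$. The matrix
$A$ has a positive power, and the widths $w_j$ of the rectangles form its
Perron--Frobenius eigenvector, with eigenvalue $\lambda$.

\section{Cocycles and the Franks-Shub Theorem}\label{cocycles}

\subsection{Path cocycles}

In this subsection $M$ may be any compact connected smooth manifold and
$f:M\to M$ any continuous map.

\begin{definition}[Path cocycle]
A \emph{path cocycle} is a continuous function $F:C^0([0,1],M)\to\F$ that is
additive under concatenation and zero on null-homologous loops. The space of
path cocycles is $\PC$, and $(f^*F)(\gamma)=F(f\circ\gamma)$.
\end{definition}

The value $F(\gamma)$ depends only on the homotopy class of $\gamma$ rel
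endpoints. Hence on a closed ball $F$ is the increment
$\delta u(\gamma)=u(\gamma(1))-u(\gamma(0))$ of a continuous function $u$. In
particular, $F$ is uniformly small on paths of small diameter. Fix closed
balls $N_1,\dots,N_m$ whose interiors cover $M$, and give $\PC$ the norm
\[
\|F\|=\sup\{|F(\gamma)| : \gamma\text{ lies in some }N_i\}.
\]
Evaluation on loops gives a class $[F]\in H^1(M;\F)$.

\begin{proposition}[Franks, Shub]\label{FS}
The map $F\mapsto[F]$ takes $\Un(f^*,\PC)$ isomorphically onto
$\Un(f^*,H^1(M;\F))$.
\end{proposition}

\begin{proof}
The map is continuous, since a loop is a finite concatenation of paths in the
$N_i$. It is onto $H^1$, since closed one-forms give path cocycles. Its
kernel consists of the $\delta\chi$ with $\chi\in C^0(M,\F)$. Write
$\osc\chi=\sup|\chi(x)-\chi(y)|$. Joining two points by a chain of balls
gives $\|\delta\chi\|\le\osc\chi\le m\|\delta\chi\|$. So the kernel is
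complete, and
$\|\delta(\chi\circ f^n)\|\le\osc\chi\le m\|\delta\chi\|$. Apply
Lemma~\ref{lift}.
\end{proof}

\begin{remark}
The form of this result stated in \cite{Boy} follows. A Jordan chain of
classes with eigenvalue $|\mu|>1$ is represented by a Jordan chain of
cocycles $F_i$, which is unique because any such chain is unstable. On the
universal Abelian cover $F_i=\delta\alpha_i$. Given a lift $\tilde f$, since
$\mu\ne1$ there is exactly one choice of additive constants for which
$\alpha_i\circ\tilde f=\mu\alpha_i+\alpha_{i-1}$, where $\alpha_0=0$. If $f$
is $L$-Lipschitz and $1<r<|\mu|$, the backward orbit of $F_i$ is $O(r^{-n})$.
So $|F_i(\gamma)|=O(r^{-n})$ when $\gamma$ has diameter $O(L^{-n})$, and
$\alpha_i$ is locally H\"older with exponent $\log r/\log L$.
\end{remark}

\subsection{Transverse cocycles}

We return to $\phi$, and take the $N_i$ to be stars. A path cocycle is
\emph{transverse} if it is zero on all paths in leaves of $\Fs$. By
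continuity it is then zero on vertical segments ending in $P$ as well. The
space of transverse cocycles is $\TC$.

\begin{proposition}\label{tc}
$\TC=\Un(\phi^*,\PC)$. Hence $F\mapsto[F]$ is an isomorphism from $\TC$ onto
$\Un(\phi^*,H^1(M;\F))$ that commutes with $\phi^*$.
\end{proposition}

\begin{proof}
The only backward orbit of $F$ is $F_n=(\phi^{-n})^*F$. Suppose $F_n\to0$,
and let $\gamma$ be a path in a stable leaf. For large $n$ the path
$\phi^n\gamma$ lies in one $N_i$, so
$|F(\gamma)|=|F_n(\phi^n\gamma)|\le\|F_n\|\to0$.

Conversely, let $F$ be transverse. A path in $N_i$ is homotopic to one made
of two vertical and two horizontal segments of bounded length. Their images
under $\phi^{-n}$ are two vertical segments, on which $F$ is zero, and two
segments of length $O(\lambda^{-n})$. Hence $\|F_n\|\to0$.
\end{proof}

\section{Transverse arc functions}\label{arcs}

\subsection{Definitions and local form}

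A \emph{transversal} is an unoriented embedded compact arc that is smooth and
transverse to $\Fs$ off $P$, and meets $P$ at most in its endpoints. A
\emph{holonomy} is a continuous family of parameterized transversals in which
every point stays on its stable leaf; an endpoint in $P$ stays fixed.

\begin{definition}[Transverse arc function]\label{tafdef}
A \emph{taf} is an $\F$-valued function $G$ on transversals that is additive
under subdivision, constant along holonomies, and continuous in the following
sense: for each parameterized transversal $\gamma$, the function
$t\mapsto G(\gamma[0,t])$ is continuous and tends to $0$ with $t$. The space
of tafs is $\TAF$, and $(\phi^*G)(\Gamma)=G(\phi\Gamma)$.
\end{definition}

It is enough to look at horizontal arcs. Discard the countably many unstable
leaves that meet the $\phi$-orbit of $\partial^u$ or end in $P$. The remaining
leaves are copies of $\R$. They are permuted by $\phi$, and they cross every
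box. By a \emph{segment} we now mean a compact interval in one of these
leaves. A \emph{segment function} $g$ is given on each such leaf by
$g([s,t])=u(t)-u(s)$ for $s<t$, with $u$ continuous.

A \emph{graph} in a box $Q$ \emph{over} $[s,t]$ is a transversal of the form
$\{Q(x,y(x)):s\le x\le t\}$, where $0<y(x)<h$. Say that $g$ \emph{respects}
$Q$ if it takes equal values on any two segments that are graphs in $Q$ over
the same interval. The common value is then $u_Q(t)-u_Q(s)$, for a unique
continuous $u_Q:[0,a]\to\F$ with $u_Q(0)=0$.

\begin{fact}\label{local}
Restriction identifies $\TAF$ with the space of segment functions that
respect every box.
\end{fact}

\begin{proof}
Every transversal is a finite union of graphs. This is clear away from $P$.
Near an endpoint $z\in P$, the horizontal distance to the stable prongs of
$z$ has no local maximum along the arc and vanishes at $z$. It is therefore
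strictly monotone, and the arc is a graph in two adjacent squares of a star.

Two graphs in $Q$ over the same $[s,t]\subset(0,a)$ are joined by a holonomy.
So a taf has the same value on both, and by continuity this persists when
$s=0$ or $t=a$. Thus its restriction respects every box and determines it.

Conversely, let $g$ respect every box. Give a graph in $Q$ over $[s,t]$ the
value $u_Q(t)-u_Q(s)$. If an arc is a graph in two boxes, each of its interior
points lies in a small box contained in both. The two values of an initial
subarc then differ by a continuous, locally constant function of its endpoint,
so they agree. Extend to all transversals by additivity. A holonomy that
avoids $P$ splits into small holonomies inside boxes, and these preserve the
value. An endpoint in $P$ is handled by trimming it and passing to the limit.
\end{proof}

\begin{remark}\label{hausdorff}
In \cite{Boy} a taf is required to be continuous for the Hausdorff topology
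on transversals. With additivity, this implies the continuity in
Definition~\ref{tafdef}. The converse holds at every transversal $\Gamma$ that
does not end at a one-prong. To see this, form a neighborhood of $\Gamma$ from
short vertical segments and small stars at the two ends. Collapsing its
stable pieces gives a tree, namely an interval with short whiskers at its
ends. A nearby transversal $\Gamma'$ maps to the tree locally injectively,
hence injectively. By Fact~\ref{local}, $G(\Gamma')$ is a continuous function
of the endpoints of the image, and these converge as $\Gamma'\to\Gamma$. At an
arc ending in a one-prong even $m^u$ is not Hausdorff continuous, since a
nearby arc can go around the one-prong and come back. So those arcs must be
exempted in any case, and then the two definitions agree.
\end{remark}

\subsection{Arc functions and the transition matrix}

The set $\partial^s$ cuts each of our leaves into \emph{tiles}. A tile has
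\emph{type} $j$ if it crosses $R_j$. The image under $\phi$ of a tile of type
$i$ is a union of tiles, $A_{ij}$ of which have type $j$.

Let $E$ be the space of segment functions that respect $R_1,\dots,R_d$. Any
continuous functions $u_j:[0,w_j]\to\F$ with $u_j(0)=0$ define such a
function, by cutting segments along $\partial^s$. So $E$ is a Banach space
with the norm $\|g\|=\max_j\osc u_j$, which is the supremum of $|g|$ over
subsegments of tiles. Put
\[
Tg=g\circ\phi,\qquad p(g)=(u_1(w_1),\dots,u_d(w_d))\in\F^d .
\]
Thus $p(g)$ lists the values of $g$ on tiles. By Fact~\ref{strips},
\begin{equation}\label{respect}
\text{each $g\in E$ respects every box whose interior misses $\partial^u$.}
\end{equation}
Applied to $\phi(R_i)$, this shows that $TE\subset E$. Clearly $pT=Ap$, and
$p$ is continuous and onto.

\begin{theorem}\label{markov}
$\TAF=\Un(T,E)$, and $p$ is an isomorphism from $\TAF$ onto $\Un(A,\F^d)$
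that carries $\phi^*$ to $A$.
\end{theorem}

\begin{proof}
Any segment consists of whole tiles and at most two partial ones. So if
$p(g)=0$, then $|g|\le2\|g\|$ on every segment, and in particular
$\|T^ng\|\le2\|g\|$. By Lemma~\ref{lift}, $p$ maps $\Un(T,E)$ isomorphically
onto $\Un(A,\F^d)$. By Fact~\ref{local}, it remains to show that $g\in E$ is
unstable exactly when it respects every box.

If $g$ respects every box, so does $g_n=g\circ\phi^{-n}$. Hence $(g_n)$ is a
backward orbit in $E$. It tends to $0$, because $\phi^{-n}$ shrinks tiles and
the $u_j$ are uniformly continuous.

Conversely, suppose that for every $n$ we have $g=g_n\circ\phi^n$ with
$g_n\in E$. By \eqref{respect}, $g$ respects every box that misses
$\phi^{-n}(\partial^u)$. These compact sets are nested, and each is a union of
$2d$ arcs of length $O(\lambda^{-n})$. Their intersection $Z$ is therefore
finite, and by compactness $g$ respects every box that misses $Z$.

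Now take any box $Q$ and two segments crossing it. Let $\Delta(t)$ be the
difference between the values of $g$ on their parts over $[0,t]$. For all but
finitely many $t$, the vertical arc joining the two segments over $t$ misses
$Z$. So does a thin box around it, and hence $\Delta$ is constant near $t$.
Since $\Delta$ is continuous and $\Delta(0)=0$, it vanishes. So $g$ respects
$Q$.
\end{proof}

\subsection{Orientable foliations}

Suppose that $\Fs$ is orientable, and choose a positive direction across it.
Write $\Gamma^+$ for the transversal $\Gamma$ traversed in this direction. Let
$\epsilon=1$ if $\phi$ preserves the direction and $\epsilon=-1$ if it
reverses it.

\begin{proposition}\label{orient}
The formula $G(\Gamma)=F(\Gamma^+)$ defines an isomorphism $\TC\to\TAF$ that
carries $\epsilon\phi^*$ to $\phi^*$.
\end{proposition}

\begin{proof}
The boundary of a holonomy is a null-homotopic loop, two of whose sides are
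vertical. So $G$ is a taf. It determines $F$, because every path is homotopic
to a concatenation of horizontal and vertical arcs. The statement about
$\phi^*$ holds because $\phi(\Gamma^+)$ is $(\phi\Gamma)^+$ or its reverse,
according to the sign of $\epsilon$.

Let a taf $G$ be given. On a star at $z$, define $u_z(q)$ to be $\pm G$ of the
horizontal part of the move from $z$ to $q$, with the sign of its direction.
This function is continuous and constant on verticals, and by
Fact~\ref{local} it increases by $G(\Gamma)$ along each $\Gamma^+$ inside the
star. So two such functions differ by a locally constant function where both
are defined. Adding up their increments along a path gives a continuous,
additive, homotopy invariant function $F$. On loops $F$ is a homomorphism to
an Abelian group, so it vanishes on null-homologous ones. Thus $F\in\TC$, and
$F(\Gamma^+)=G(\Gamma)$.
\end{proof}

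\begin{remark}\label{sign}
The sign $\epsilon$ does not appear in the diagrams of \cite{Boy}, but it is
needed. For the torus map
$-\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ the unstable
eigenvalue in cohomology is $-\lambda$, while $\phi^*m^u=\lambda m^u$.
\end{remark}

\section{Symbolic transverse arc functions}\label{symbolic}

Now assume that the entries of $A$ are $0$ or $1$. A \emph{block} is a word
$b=s_0\dots s_n$ with all $A_{s_is_{i+1}}=1$. Blocks label the cylinder sets of
the one-sided subshift $(\Lambda_A^+,\sigma)$.

\begin{definition}[Symbolic transverse arc function]
A \emph{staf} is an $\F$-valued function $K$ on blocks such that $K(b)$
depends only on the length and last symbol of $b$, and $K(b)=\sum_kK(bk)$,
summed over the one-symbol extensions of $b$. It is \emph{unstable} if
$K(s_0\dots s_n)=O(r^{-n})$ for some $r>1$. These functions form spaces
$\STAF\supset\STAF^u$. The shift acts by
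$(\sigma^*K)(s_0\dots s_n)=K(s_1\dots s_n)$ for $n\ge1$, and
$(\sigma^*K)(j)=\sum_kA_{jk}K(k)$.
\end{definition}

Let $\NonN(A,\F^d)=\bigcap_nA^n\F^d$ be the non-nilpotent subspace, on which
$A$ is invertible.

\begin{fact}\label{staf}
The map $K\mapsto(K(1),\dots,K(d))$ is an isomorphism from $\STAF$ onto
$\NonN(A,\F^d)$. It carries $\sigma^*$ to $A$ and $\STAF^u$ onto
$\Un(A,\F^d)$.
\end{fact}

\begin{proof}
As in \cite{Boy}, write $K(s_0\dots s_n)=(v_n)_{s_n}$ with $v_n\in\F^d$.
Additivity says that $v_n=Av_{n+1}$, so a staf is a backward orbit of $A$. Such
an orbit lies in $\NonN(A,\F^d)$, and each $v_0$ in that space has exactly
one. It decays exponentially if and only if $v_0\in\Un(A,\F^d)$. Finally,
$\sigma^*$ replaces each $v_n$ by $Av_n$.
\end{proof}

A segment $\Gamma_b$ \emph{represents} $b=s_0\dots s_n$ if
$\phi^i\Gamma_b\subset R_{s_i}$ for $0\le i\le n$ and $\phi^n\Gamma_b$ is a
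tile of type $s_n$. If $G$ is a taf and $v=p(G)$, then Theorem~\ref{markov}
gives
\begin{equation}\label{blocks}
G(\Gamma_b)=\bigl((\phi^{-n})^*G\bigr)(\phi^n\Gamma_b)=(A^{-n}v)_{s_n}.
\end{equation}

\section{Assembling the isomorphisms}\label{assembly}

\begin{theorem}[Boyland]\label{main}
Let $\phi$ be an orientation-preserving pseudo-Anosov map of a compact
oriented surface $M$, and let $A$ be the $\{0,1\}$-transition matrix of a
Markov partition.
\begin{enumerate}
\item Evaluation on blocks of length one identifies $\STAF$ with
$\NonN(A,\F^d)$, and $\sigma^*$ with $A$.
\item The formula $K(b)=G(\Gamma_b)$ identifies $\TAF$ with
$\STAF^u\cong\Un(A,\F^d)$, and $\phi^*$ with $\sigma^*$.
\item Taking cohomology classes identifies $\TC$ with
$\Un(\phi^*,H^1(M;\F))$, compatibly with $\phi^*$.
\item If $\Fs$ is orientable, then $G(\Gamma)=F(\Gamma^+)$ identifies $\TC$
with $\TAF$, and the following diagram commutes:
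\[
\minCDarrowwidth18pt
\begin{CD}
\Un(\phi^*,H^1) @>\cong>> \TC @>\cong>> \TAF @>\cong>> \STAF^u
@>\cong>> \Un(A,\F^d)\\
@V\epsilon\phi^*VV @V\epsilon\phi^*VV @V\phi^*VV @V\sigma^*VV @VAVV\\
\Un(\phi^*,H^1) @>\cong>> \TC @>\cong>> \TAF @>\cong>> \STAF^u
@>\cong>> \Un(A,\F^d).
\end{CD}
\]
If $\Fs$ is not orientable, no isomorphism $\TC\to\TAF$ carries $\pm\phi^*$ to
$\phi^*$.
\end{enumerate}
Eigenvectors and generalized eigenvectors correspond under all these
identifications. The same statements hold for $\Fu$, with $\phi^{-1}$ and
$A^T$ in place of $\phi$ and $A$.
\end{theorem}

\begin{proof}
First let $M$ be closed. Part (a) is Fact~\ref{staf}. Part (b) follows from
that fact, Theorem~\ref{markov} and \eqref{blocks}. Part (c) is
Proposition~\ref{tc}, and the orientable case of (d) is
Proposition~\ref{orient}.

Suppose $\Fs$ is not orientable. Since $\phi^*m^u=\lambda m^u$, it suffices to
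show that any $F\in\TC$ with $\phi^*F=\pm\lambda F$ is zero (a known fact, see
\cite{BB}). Pull $F$ back to the orientation double cover, which is connected
and carries a pseudo-Anosov lift of $\phi$. By Proposition~\ref{orient}, the
pull-back gives a taf with eigenvalue $\lambda^2$ for the square of the lift.
By Theorem~\ref{markov} and the simplicity of the Perron--Frobenius
eigenvalue, this taf is a multiple of the transverse measure. So the pull-back
is $c\,dx$. The deck involution fixes the pull-back and negates $dx$, so $c=0$
and $F=0$.

If $M$ has boundary, collapse each boundary circle to a marked point, giving a
closed surface $M_0$. The transition matrix is unchanged. So is $\TAF$, since
the proof of Fact~\ref{local} describes it on both surfaces by the same
segment functions. A transverse cocycle is zero along $\partial M$, which
consists of stable leaves and singular points, so it descends to $M_0$.
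Finally, $H^1(M_0)\to H^1(M)$ is injective and its cokernel embeds in
$H^1(\partial M)$, where $\phi^*$ has finite order. So the unstable subspaces
agree.

The last two assertions hold because the identifications are linear
conjugacies, and because the same rectangles form a Markov partition for
$\phi^{-1}$ with matrix $A^T$.
\end{proof}

\section{Measures and distributions}\label{dist}

Boyland's description of the analytic nature of tafs follows quickly. We
parameterize transversals by $m^u$-length.

\begin{corollary}
Let $G$ be a taf with staf $K$, and let $\Gamma$ be a transversal.
\begin{enumerate}
\item If $K(s_0\dots s_n)=O(r^{-n})$ with $1<r\le\lambda$, then
$|G(J)|\le C\,m^u(J)^\nu$ for all subarcs $J\subset\Gamma$, where
$\nu=\log r/\log\lambda$.
\item $G$ has bounded variation on $\Gamma$ only if it is a multiple of $m^u$.
So no other taf extends to a signed or complex measure.
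\item If $G$ is $\nu$-H\"older as in \emph{(a)} and $\nu'>1-\nu$, then
$f\mapsto\int_\Gamma f\,dG$ is a continuous linear functional on
$C^{\nu'}(\Gamma,\F)$. These functionals are holonomy invariant, and
$\int_{\phi\Gamma}f\,dG=\int_\Gamma(f\circ\phi)\,d(\phi^*G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Fact~\ref{local} we may take $\Gamma$ to be a segment. Let $v=p(G)$ and
$G_n=(\phi^{-n})^*G$. The inverse of $p$ on the finite dimensional space
$\Un(A,\F^d)$ is bounded, so $\|G_n\|=O(\|A^{-n}v\|)$.

(a) It is enough to treat short $J$. Let $n$ be the largest integer with
$\lambda^nm^u(J)\le\min_jw_j$. Then $\phi^nJ$ lies in at most two tiles, so
$|G(J)|=|G_n(\phi^nJ)|\le2\|G_n\|=O(r^{-n})=O(m^u(J)^\nu)$.

(b) For some $k$ and $i$, the segment $\phi^k\Gamma$ contains a tile of type
$i$. Cutting its $\phi^n$-image into tiles shows that the variation of $G$ on
$\Gamma$ is at least $\sum_j(A^n)_{ij}|(A^{-n-k}v)_j|$. By the
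Perron--Frobenius theorem this is at least $c\lambda^n\|A^{-n-k}v\|$ for large
$n$, with $c>0$. All other eigenvalues of $A$ have modulus less than
$\lambda$, so it is bounded only if $v$ is a multiple of $(w_j)=p(m^u)$.

(c) Young's theorem \cite{Young} states that if $f$ is $\nu'$-H\"older and $u$
is $\nu$-H\"older on a compact interval, with $\nu+\nu'>1$, then the
Riemann--Stieltjes sums for $\int f\,du$ converge, and the limit is at most a
constant times the product of the H\"older norms. Apply it to
$u(t)=G([0,t])$. The two invariance properties hold for each
Riemann--Stieltjes sum.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} G. Band and P. Boyland, The Burau estimate for the entropy of a
braid, \emph{Algebr. Geom. Topol.} 7 (2007), 1345--1378.

\bibitem{Barnsley} M. Barnsley, Fractal functions and interpolation,
\emph{Constr. Approx.} 2 (1986), 303--329.

\bibitem{Boy} P. Boyland, On eigen-structures for pseudo-Anosov maps,
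arXiv:1009.2932.

\bibitem{Buf1} A. Bufetov, Finitely-additive measures on the asymptotic
foliations of a Markov compactum, arXiv:0902.3303.

\bibitem{Buf2} A. Bufetov, Limit theorems for translation flows,
\emph{Ann. of Math.} 179 (2014), 431--499.

\bibitem{Fathi} A. Fathi, Some compact invariant sets for hyperbolic linear
automorphisms of torii, \emph{Ergodic Theory Dynam. Systems} 8 (1988),
191--204.

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de
Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{FGL} F. Faure, S. Gou\"ezel and E. Lanneau, Ruelle spectrum of linear
pseudo-Anosov maps, arXiv:1808.00202.

\bibitem{Forni} G. Forni, Ruelle resonances from cohomological equations,
arXiv:2007.03116.

\bibitem{Franks} J. Franks, Anosov diffeomorphisms, in \emph{Global Analysis},
Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 61--93.

\bibitem{MMY} S. Marmi, P. Moussa and J.-C. Yoccoz, Affine interval exchange
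maps with a wandering interval, arXiv:0805.4737.

\bibitem{Shub} M. Shub, Alexander cocycles and dynamics,
\emph{Ast\'erisque} 51 (1978), 395--413.

\bibitem{Young} L. C. Young, An inequality of the H\"older type, connected
with Stieltjes integration, \emph{Acta Math.} 67 (1936), 251--282.

\end{thebibliography}

\end{document}
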